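\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\congest}{\textsc{Congest}\xspace}
\newcommand{\qcongest}{\textsc{Quantum Congest}\xspace}
\newcommand{\clique}{\textsc{Congested Clique}\xspace}
\newcommand{\qclique}{\textsc{Quantum Congested Clique}\xspace}
\newcommand{\tO}{\tilde O}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title{Quantum Walks for Distributed Detection of Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Fischer, Le Gall, Leitersdorf and Oshman [ITCS 2022] showed that $p$-cliques can be detected in $\tO(n^{1-2/(p-1)})$ rounds of the quantum CONGEST model when $p\ge7$. For $p=4,5,6$ no improvement over classical algorithms has been known.

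We give an algorithm that takes $\tO(n^{1-4/(p+2)})$ rounds for every $p\ge4$. It improves the best known bound for all these $p$, and for all $p\ge5$ it does so even in the quantum Congested Clique. For $p=4$ and $p=5$ it runs below the classical $\tilde\Omega(\sqrt n)$ lower bound, which gives an unconditional quantum advantage for clique detection. The algorithm is a quantum walk on vertex colorings, arranged so that a cluster of the network can read the edges around it on demand instead of collecting them.

We also show that the exponent is optimal among algorithms that choose obliviously which edges to examine, and that every quantum algorithm needs $\tilde\Omega(n^{1/4})$ rounds. For $p=4$, a polynomially stronger lower bound would imply new circuit lower bounds.
\end{abstract}

\section{Introduction}

\paragraph{Quantum distributed computing.}
In the \congest model, an $n$-node graph $G=(V,E)$ is both the input and the communication network. The nodes have distinct identifiers and know $n$. In every round each edge carries $O(\log n)$ bits in each direction, and local computation is free. In the \clique model a node still knows only its own edges, but any two nodes may exchange messages. The models \qcongest and \qclique replace bits by qubits, with no entanglement shared at the start. Most speedups in these models go back to the distributed Grover search of Le Gall and Magniez~\cite{LM18,Grover}.

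\paragraph{Distributed subgraph detection.}
In $K_p$-detection, some node must accept if $G$ contains a clique on $p$ vertices, and no node may accept otherwise. Throughout, $p$ is a constant, and ``w.h.p.'' means with probability $1-1/\poly(n)$.

Censor-Hillel, Fischer, Le Gall, Leitersdorf and Oshman~\cite{CFLLO} obtained the fastest quantum algorithms known to us. In \qcongest they take $\tO(n^{1/5})$ rounds for $p=3$ and $\tO(n^{1-2/(p-1)})$ rounds for $p\ge7$. For $p=4,5,6$ the record has remained the classical bound $\tO(n^{1-2/p})$ of~\cite{CCLL}. The obstacle identified in~\cite{CFLLO} is the time that a cluster of the network spends collecting nearby edges before its search can begin.

\paragraph{Our results.}
We start with the \qclique model, where the search is easiest to describe.

\begin{theorem}\label{th:cc}
For every $p\ge4$, $K_p$-detection can be solved w.h.p.\ in $\tO(n^{1-4/(p+2)})$ rounds of the \qclique model. The same holds for detecting any fixed $p$-vertex subgraph, induced or not.
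\end{theorem}

Our main result is that for cliques the all-to-all links are not needed.

\begin{theorem}\label{th:main}
For every $p\ge4$, $K_p$-detection can be solved w.h.p.\ in $\tO(n^{1-4/(p+2)})$ rounds of the \qcongest model.
\end{theorem}

Table~\ref{tab} compares the exponents. Theorem~\ref{th:main} improves on earlier work for all $p\ge4$, and Theorem~\ref{th:cc} for all $p\ge5$. Classical randomized algorithms need $\tilde\Omega(\sqrt n)$ rounds of \congest for every $p\ge4$~\cite{CK}. Our bounds $\tO(n^{1/3})$ for $K_4$ and $\tO(n^{3/7})$ for $K_5$ therefore separate the quantum model from the classical one. To our knowledge, this is the first such separation for clique detection.

\begin{table}[t]\centering
\caption{Exponents of $n$ in upper bounds for $K_p$-detection. The third row is the optimized bound of~\cite[Section 5]{CFLLO}, in which $t$ is a parameter with $t\le1+\log_2(p-t-1)$.}\label{tab}
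\smallskip
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$p$ & 4 & 5 & 6 & 7 & 8 & $p\ge9$\\ \hline\hline
Classical, both models~\cite{DLP,CCLL} & $1/2$ & $3/5$ & $2/3$ & $5/7$ & $3/4$ & $1-2/p$\\
\qcongest~\cite{CCLL,CFLLO} & $1/2$ & $3/5$ & $2/3$ & $2/3$ & $5/7$ & $1-2/(p-1)$\\
\qclique~\cite{CFLLO} & $1/3$ & $1/2$ & $9/16$ & $3/5$ & $2/3$ & $\ge1-2/(p-t)$\\ \hline
This paper, both quantum models & $1/3$ & $3/7$ & $1/2$ & $5/9$ & $3/5$ & $1-4/(p+2)$\\ \hline
\end{tabular}
\end{table}

We next ask how far these bounds can be improved. Informally, an algorithm is \emph{oblivious} if the input affects its course only through tests of whether some node has seen a whole clique. The formal definition is in Section~\ref{sec:lb}. It covers the algorithm of Theorem~\ref{th:cc} and the clique-model algorithms of~\cite{DLP,CFLLO}.

\begin{theorem}\label{th:lb}
Let $p\ge4$, and consider algorithms for $K_p$-detection with success probability $2/3$.
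\begin{enumerate}
\item[(a)] Every oblivious algorithm needs $\tilde\Omega(n^{1-4/(p+2)})$ rounds.
\item[(b)] Every algorithm in the \qcongest model needs $\tilde\Omega(n^{1/4})$ rounds.
\end{enumerate}
\end{theorem}

We do not determine the complexity of unrestricted algorithms: for $K_4$ the exponent lies between $1/4$ and $1/3$. We also do not improve the triangle bound of~\cite{CFLLO}, which our formula reproduces at $p=3$. Our last result shows that closing the gap for $K_4$ from below runs into circuit complexity.

\begin{theorem}\label{th:barrier}
Let $p\ge4$ and $\alpha>0$. Suppose that $K_p$-detection, for graphs given as lists of $s$ edges with $O(\log s)$-bit vertex names, has Boolean circuits of bounded fan-in and fan-out, size $O(s^{1+\alpha})$ and depth $O(s^\alpha)$. Then it can be solved w.h.p.\ in $\tO(n^{1/2+5\alpha})$ rounds of \congest. If $p=4$, it can also be solved w.h.p.\ in $\tO(n^{1/4+5\alpha})$ rounds of \qcongest.
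\end{theorem}

No explicit problem is known to lack such circuits. The barrier in~\cite{CFLLO} was at $n^{3/5}$. The new thresholds match the lower bounds of~\cite{CK} and Theorem~\ref{th:lb}(b), so they cannot be lowered without proving a circuit lower bound.

\paragraph{Overview of our main technique.}
Dolev, Lenzen and Peled~\cite{DLP} color the vertices with $n^{1/p}$ colors and make each node responsible for one $p$-tuple of colors. We use more colors, $Q\approx n^{2/(p+2)}$. A node can then learn its edges in $T\approx n/Q^2$ rounds, but a given coloring is unlikely to expose a given clique. We search for a good coloring by a quantum walk, each step of which recolors a small set of vertices and keeps most of the data in place. As in~\cite{CFLLO}, the last vertex of the clique is found by an inner Grover search.

In \congest we run this search inside the clusters of an expander decomposition. Two difficulties arise. First, a cluster may have too few links to the outside to collect the edges around it. We leave most of those edges where they are and query them in superposition. Two vertices of the clique lie in the cluster, and we divide the work mainly according to these two, so that many nodes share each answer from outside. An outside vertex then sends only about a $T/n$ fraction of its edges per round.

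Second, a step made in superposition costs as much as its slowest branch, so a few vertices of high degree can slow down the whole search. The walk has enough slack to absorb them, but the inner search does not. We show that every clique has a vertex that can be searched for using only a short list of its edges.

\paragraph{Review of prior works on clique detection.}
Classical listing of $K_p$ takes $\tO(n^{1-2/p})$ rounds in \clique~\cite{DLP} and in \congest~\cite{CS,CCLL}. For triangle detection, matrix multiplication is faster in \clique~\cite{CKKLPS}, and the best classical lower bound in \congest is $\Omega(\log n/\log\log n)$~\cite{DW}. The first quantum speedup for triangles is due to Izumi, Le Gall and Magniez~\cite{ILM}. Our division of a cluster's neighbors into light and non-light ones, and of its nodes into good and bad ones, adapts that of~\cite{EFFKO,CCLL}. The circuit simulation behind Theorem~\ref{th:barrier} follows~\cite{EFFKO,CFLLO}.

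\paragraph{Further related works on quantum algorithms.}
Walks that maintain a database originate with Ambainis~\cite{Amb}. They were applied to cliques in the query model in~\cite{CE,MSS} (see~\cite{CGP} for recent bounds), and to parallel queries by Jeffery, Magniez and de Wolf~\cite{JMW}. Dufoulon, Magniez and Pandurangan~\cite{DMP} implemented walk search in a network in order to reduce message complexity. Theorem~\ref{th:lb}(b) combines the reduction of~\cite{CK} with bounded-round quantum disjointness~\cite{BGKMT}, as was done for other problems in~\cite{LM18,FLMT}.

\paragraph{Organization of the paper.}
Section~\ref{sec:walk} states the search procedure that we use. Sections~\ref{sec:cc} and~\ref{sec:congest} prove Theorems~\ref{th:cc} and~\ref{th:main}, and can be read without any background in quantum computing. Sections~\ref{sec:lb} and~\ref{sec:barrier} prove Theorems~\ref{th:lb} and~\ref{th:barrier}.

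\section{Distributed Quantum Walks with a Nested Search}\label{sec:walk}

Let $J$ and $B$ be sets and $Q\ge2$ an integer, with $|J|,|B|,Q\le\poly(n)$. A \emph{state} is a vector $x\in\Z_Q^J$. Given $f\colon\Z_Q^J\times B\to\{0,1\}$, call $x$ \emph{marked} if $f(x,b)=1$ for some $b$. Each node $v$ has a string $D_v(x)$ associated with each state. We assume a leader and three deterministic classical algorithms.
\begin{itemize}
\item \textsf{Setup}, in $\mathsf S$ rounds. The leader is given $x$, and each node $v$ outputs $D_v(x)$.
\item \textsf{Update}, in $\mathsf U$ rounds. The leader is given $x$ and $y$ that differ in at most one coordinate. Each node $v$ is given $D_v(x)$ and outputs $D_v(y)$.
\item \textsf{Test}, in $\mathsf C$ rounds. The leader is given $x$ and $b$, each node $v$ is given $D_v(x)$, and the leader outputs $f(x,b)$.
\end{itemize}
The next lemma is a distributed form of the search of Magniez, Nayak, Roland and Santha~\cite{MNRS}; compare~\cite[Theorem 4.4]{DMP}.

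\begin{lemma}\label{lem:walk}
For $1/\poly(n)\le\epsilon\le1$, there is a quantum algorithm that runs in
\[
\tO\Bigl(\mathsf S+\epsilon^{-1/2}\bigl(\sqrt{|J|}\,\mathsf U+\sqrt{|B|}\,\mathsf C\bigr)\Bigr)
\]
rounds and uses only the links used by the three algorithms. The leader never accepts if no state is marked, and accepts w.h.p.\ if at least an $\epsilon$ fraction of the states is marked.
\end{lemma}

\begin{proof}
A deterministic distributed algorithm can be run on a superposition of inputs at twice the cost~\cite{LM18}. Pad the messages to a fixed pattern, let the nodes keep their histories, add the output bitwise into a designated register, and run everything backwards.

Consider the Markov chain that resamples a uniformly random coordinate of $x$. It is symmetric with eigenvalues $1-i/|J|$ for $0\le i\le|J|$, so its spectral gap is $1/|J|$. For this chain, the algorithm of~\cite{MNRS} acts on two registers $|x\rangle|y\rangle$ and ancillas. It starts from a uniform superposition over $x$, and consists of
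\begin{enumerate}
\item[(i)] input-independent gates that use the first register only as a control;
\item[(ii)] $\tO(\sqrt{|J|/\epsilon})$ controlled swaps of $x$ and $y$, which always differ in at most one coordinate;
\item[(iii)] $O(\epsilon^{-1/2})$ phase flips of the marked states $x$.
\end{enumerate}
If an $\epsilon$ fraction of the states or more is marked, measuring $x$ gives a marked state with constant probability.

The leader holds these registers, and one call to \textsf{Setup} attaches the strings $D_v(x)$ to the first register. Gates of type (i) are local. For a swap, one call to \textsf{Update} computes $D_v(y)$, and a call in the opposite direction erases $D_v(x)$. If the control is off, we use $x$ in place of $y$. For a phase flip, the leader runs Grover search over $b$ coherently, with $\tO(\sqrt{|B|})$ calls to \textsf{Test} and error $1/\poly(n)$, flips the phase according to the result, and undoes the search. Finally it measures $x$, searches for $b$, and accepts only after verifying that $f(x,b)=1$. We repeat all this $O(\log n)$ times.
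\end{proof}

\section{Walking on Colorings: Clique Detection in the \qclique Model}\label{sec:cc}

Fix $p\ge4$. Let $q\ge2$ be the least power of two with $q^{p+2}\ge n$, and put
\[
N=q^{p+2},\qquad Q=q^2,\qquad T=q^{p-2}.
\]
Then $N=\Theta(n)$, $N=Q^2T$ and $T^2=Q^{p-2}$. Moreover $Q$ divides $T$, and $T=\Theta(n^{1-4/(p+2)})$.

\subsection{The Search Space}\label{sec:space}

The construction has one more parameter $R\le Q$. We look for an ordered tuple $(u_1,\dots,u_p)$, and call $1,\dots,p$ its \emph{positions}. Let $I=\{3,\dots,p-1\}$. Every vertex $u$ has one label for each position.
\begin{itemize}
\item For $i\in\{1,2\}$, the label places $u$ in one of $R$ \emph{parts}.
\item For $i\in I$, it places $u$ in one of $T$ \emph{cells}. A cell is given by a column $\col_i(u)\in[T/Q]$ and a row $\row_i(u)\in\Z_Q$.
\item For $i=p$, it places $u$ in one of $QT$ \emph{batches}.
\end{itemize}
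Let $J=I\times[T/Q]$ and let $B$ be the set of batches. A state $x\in\Z_Q^J$ shifts each column cyclically, which defines the colorings
\[
\chi_i^x(u)=\row_i(u)+x_{i,\col_i(u)}\in\Z_Q\qquad(i\in I).
\]

The subgroup $\{(z,\dots,z):z\in\Z_Q\}$ of $\Z_Q^I$ has $Q^{p-4}=(T/Q)^2$ cosets. Fix a union $\Sigma$ of $T/Q$ of them. Then $|\Sigma|=T$, and in each coordinate every value is taken by exactly $T/Q$ elements of $\Sigma$.

There are $R^2T$ \emph{workers}, indexed by $(a_1,a_2,\sigma)\in[R]^2\times\Sigma$. Given $x$ and $b$, a worker is responsible for $V_1\times\dots\times V_p$, where
\begin{itemize}
\item $V_i$ is part $a_i$ of position $i$, for $i\in\{1,2\}$;
\item $V_i=\{u:\chi_i^x(u)=\sigma_i\}$ for $i\in I$;
\item $V_p$ is batch $b$.
\end{itemize}
For $i\in I$, the set $V_i$ consists of one cell from each column. Changing $x_{i,c}$ replaces only the cell in column $c$.

\begin{claim}\label{cl:cover}
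Fix any labels and any tuple $(u_1,\dots,u_p)$. For a $Q/T$ fraction of the states $x$, there are a batch and a worker for which the tuple lies in $V_1\times\dots\times V_p$.
\end{claim}

\begin{proof}
The labels of $u_1,u_2,u_p$ determine $a_1,a_2,b$. For uniform $x$, the vector $(\chi_i^x(u_i))_{i\in I}$ is uniform in $\Z_Q^I$. It lies in $\Sigma$ with probability $T/Q^{p-3}=Q/T$.
\end{proof}

In both models we will achieve $\mathsf S=\tO(T)$, $\mathsf U=\tO(Q)$ and $\mathsf C=\tO(1)$. Lemma~\ref{lem:walk} with $\epsilon=Q/T$ then gives a round complexity of
\begin{equation}\label{eq:cost}
\tO\Bigl(T+\sqrt{T/Q}\,\bigl(\sqrt{T/Q}\cdot Q+\sqrt{QT}\bigr)\Bigr)=\tO(T).
\end{equation}

\subsection{Detection in $\tO(T)$ Rounds}

We use Lenzen's routing~\cite{Lenzen}: if every node of the \clique is the source and the destination of $O(Ln)$ messages, they can be delivered deterministically in $O(L)$ rounds.

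\begin{proof}[Proof of Theorem~\ref{th:cc}]
Add dummy vertices, which the workers ignore, so that there are $N$ vertices. Each real node simulates $O(1)$ of them. Take $R=Q$, so that there is one worker per vertex. Fix labels for which every part has $N/Q$ vertices, every cell has $Q^2$, and every batch has $Q$. For $j<p$, each set $V_j$ then has $N/Q$ vertices, and each vertex lies in $V_j$ for $N/Q$ workers.

Every node stores $x$. A worker also stores the adjacency bits between $V_i$ and $V_j$ for $i<j<p$. In \textsf{Setup}, every node sends and receives $O((N/Q)^2)=O(NT)$ bits, which takes $O(T)$ rounds.

In \textsf{Update}, a worker needs the bits between its new cell and the other sets $V_j$. These are sent by the vertices of $V_j$. Every node sends and receives $O(Q^2\cdot N/Q)$ bits, which takes $O(Q)$ rounds.

In \textsf{Test}, the bits between batch $b$ and the sets $V_j$ are sent in the same way. The load is $O(Q\cdot N/Q)$, so this takes $O(1)$ rounds. Each worker then tells the leader whether the bits it knows show a copy of the desired subgraph, and $f(x,b)=1$ if some worker says so. Claim~\ref{cl:cover} and~\eqref{eq:cost} finish the proof.
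\end{proof}

\section{Clique Detection in the \qcongest Model}\label{sec:congest}

This section proves Theorem~\ref{th:main}. We write $\deg_C(u)$ for the number of neighbors of $u$ in a set $C$, and $\vol(C)=\sum_{v\in C}\deg(v)$. The set $\Gamma[v]$ consists of $v$ and its neighbors.

\paragraph{Preliminaries.}
An \emph{expander} is a graph of conductance at least $1/\polylog n$. Its diameter is at most $\polylog n$. We use two known results in the \congest model.

\begin{lemma}[\cite{CS}]\label{lem:decomp}
In $\tO(n^{0.1})$ rounds, w.h.p., the vertices can be partitioned into clusters that induce expanders, with at most $|E|/100$ edges between different clusters.
\end{lemma}

\begin{lemma}[\cite{CHS}]\label{lem:route}
An expander can be preprocessed in $\tO(n^{0.1})$ rounds so that the following task is then solved deterministically in $\tO(L)$ rounds, for any $L\ge1$: deliver a set of $O(\log n)$-bit messages in which each node $v$ is the source and the destination of at most $L\deg(v)$.
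\end{lemma}

We also need a sampling bound that accounts for unequal degrees.

\begin{lemma}\label{lem:sample}
Let $A$ be a set of at most $\mu$ ordered pairs of vertices. Suppose that each vertex is the first entry of at most $\Delta_1$ pairs and the second entry of at most $\Delta_2$. Let $U$ and $W$ be independent random sets that contain each vertex independently with probability $\beta_1$ and $\beta_2$, respectively. Then w.h.p.
\[
|A\cap(U\times W)|=\tO(\mu\beta_1\beta_2+\Delta_1\beta_2+\Delta_2\beta_1+1).
\]
\end{lemma}

\begin{proof}
Reveal $W$ first. By Chernoff bounds, w.h.p.\ $O(\mu\beta_2+\Delta_2\log n)$ pairs end in $W$, and each vertex is the first entry of $O(\Delta_1\beta_2+\log n)$ of them. Given $W$, the count is a sum of independent terms of size $O(\Delta_1\beta_2+\log n)$, with mean $O(\mu\beta_1\beta_2+\Delta_2\beta_1\log n)$. Apply a Chernoff bound again.
\end{proof}

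\subsection{Reducing to the Core of a Cluster}\label{sec:reduce}

The reduction has two thresholds $\tau,\lambda\ge1$, both of which will be $T$ in the proof of Theorem~\ref{th:main}. It runs in phases $M=N^2,N^2/2,\dots,1$, and phase $M$ starts with at most $M$ edges. Let $d=\max\{\tau,M/N\}$, so that $M\le Nd$. The graph $G$ and its degrees always refer to what has not yet been deleted. A phase has three steps.

\begin{enumerate}
\item \textbf{Low degrees.} Every vertex of degree at most $2\tau$ sends its neighbor list to its neighbors, who reply with their adjacencies to the list. It accepts if it lies in a $K_p$, and is then deleted. This takes $O(\tau)$ rounds and leaves $n'\le\min\{N,M/\tau\}=M/d$ vertices.

\item \textbf{Cores.} Apply Lemma~\ref{lem:decomp}. The \emph{core} $C$ of a cluster consists of its vertices $v$ that have at least $\max\{\deg(v)/2,\,d/100\}$ neighbors in the cluster. Cores with fewer than $d/100$ vertices are discarded. For each remaining core $C$:
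\begin{itemize}
\item a vertex $u\notin C$ is \emph{light} if $\deg_C(u)<\lambda\deg(u)/N$, and all other vertices are \emph{non-light};
\item a vertex $v\in C$ is \emph{good} if it has at most $100\lambda$ light neighbors, and \emph{bad} otherwise;
\item an edge is \emph{assigned} to $C$ if both endpoints are in $C$ and at least one is good.
\end{itemize}
After $\polylog n$ more rounds, each vertex knows its status for every core that it belongs to or is adjacent to, and each core vertex knows its light neighbors.

\item \textbf{Search.} Every core solves its \emph{core task}: accept if some $K_p$ contains an edge assigned to it, and do not accept if $G$ is $K_p$-free. All assigned edges are then deleted.
\end{enumerate}

\begin{lemma}\label{lem:progress}
At most $M/2$ edges survive the phase.
\end{lemma}

\begin{proof}
There are at most $M/100$ edges between clusters. A vertex with fewer than half of its neighbors in its cluster has more edges leaving the cluster than inside it. Such vertices therefore touch at most $2M/100$ edges inside clusters. Vertices with fewer than $d/100$ neighbors in their cluster touch at most $n'd/100\le M/100$ edges inside clusters. Discarded cores contain at most $n'd/100\le M/100$ edges.

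Every other surviving edge joins two bad vertices of one core $C$. The number of edges between $C$ and its light vertices is at most $\sum_u\lambda\deg(u)/N\le2\lambda d$. Hence $C$ has at most $d/50$ bad vertices, and all cores together have at most $n'd/100\le M/100$ edges between bad vertices. The total is at most $6M/100$.
\end{proof}

Every edge is thus deleted eventually. A clique is detected no later than the step in which it first loses an edge. The procedure for a core will use only edges inside its cluster and edges incident to the core. Each edge then serves at most two cores, so all cores can work in parallel, on separate registers. It remains to solve one core task.

\begin{lemma}\label{lem:multi}
After $\tO(n^{0.1})$ rounds of preprocessing, a core $C$ has the following properties.
\begin{enumerate}
\item Its nodes are numbered $1,\dots,|C|$. For some known $k$, the first $k$ nodes, called \emph{hosts}, each have degree $\tilde\Omega(\vol(C)/k)$.
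\item Suppose that each $v\in C$ holds at most $L\deg(v)$ messages, where $L\ge1$. Each message has a list of recipients in $C$ that all nodes of $C$ can compute from its content, and each $v$ is listed at most $L\deg(v)$ times in total. Then all messages can be delivered deterministically in $\tO(L)$ rounds. We call this a \emph{multicast}.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the nodes of $C$ by $\lfloor\log_2\deg(v)\rfloor$, and let the hosts be the group of largest volume. Counting and numbering take $\polylog n$ rounds on a BFS tree of the cluster. Apply Lemma~\ref{lem:route} to the cluster with the new numbers as identifiers.

To multicast, the holder of a message sends it to the first recipient, and the $i$-th recipient forwards it to recipients $2i$ and $2i+1$. There are $O(\log n)$ stages. In each, a node $v$ sends and receives at most $2L\deg(v)$ messages, and its degree inside the cluster is at least $\deg(v)/2$.
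\end{proof}

\subsection{Preparing the Search}\label{sec:prepare}

From now on $\tau=\lambda=T$, and we fix a core $C$. Every non-light vertex $u\notin C$ that is not isolated satisfies
\begin{equation}\label{eq:links}
\deg_C(u)\ge\max\{1,\deg(u)/Q^2\}.
\end{equation}

\paragraph{Workers and labels.}
Let $R\ge1$ be the least power of two with $\vol(C)\le2R^2Td$. Since $\vol(C)\le2M\le2Q^2Td$, we have
\begin{equation}\label{eq:chain}
R\le Q\le T\le d.
\end{equation}
Also $\vol(C)=\Theta(R^2Td)$. For $R>1$ this follows from minimality, and for $R=1$ from $\vol(C)\ge(d/100)^2$. As all degrees in $C$ are at least $d/100$, we get $|C|=O(R^2T)$.

Distribute the $R^2T$ workers of Section~\ref{sec:space} evenly over the hosts. A host $v$ receives $\tO(\deg(v)/d)$ workers. A multicast therefore takes $\tO(L)$ rounds if each $v\in C$ holds $\tO(L\deg(v))$ messages and each worker receives $\tO(Ld)$.

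Every vertex draws its labels independently and uniformly, after Step 2. For positions $1$ and $2$ it draws a number in $[Q]$, which the core reduces modulo $R$. A message that describes an edge carries the names, labels, degrees and core identifiers of both endpoints.

\paragraph{Hubs.}
A vertex $u$, inside or outside $C$, is a \emph{hub} if $\deg_C(u)>Rd$. The set $H$ of hubs has size
\[
|H|\le\vol(C)/(Rd)\le2RT\le2Rd.
\]
Let $C^+=C\cup H$. Let $F$ be the set of edges that have an endpoint in $C$ or both endpoints in $H$. Then
\[
|C^+|=O(R^2T),\qquad |F|\le\vol(C)+|H|^2=O(R^2Td).
\]

Each hub gives its name to one neighbor in $C$, and the list $H$ is multicast to all of $C$ in $\tO(R)$ rounds. A hub has more than $Rd$ links to $C$. Over these it reads the list, and sends back its edges to other hubs, in $O(1)$ rounds. Now $F$ is stored in $C$, with $O(\deg(v))$ edges at each node $v$ and $O(1)$ copies of each edge.

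\paragraph{Accessible edges.}
Let $E'$ be the set of edges with no light endpoint. Let $E''$ be the set of edges that have a light endpoint and lie inside $\Gamma[v]$ for some good $v\in C$. Edges of $E'\cup E''$ are \emph{accessible}. All edges of a clique that contains a good vertex are accessible.

We do not collect $E'$. Each non-light, non-isolated vertex only \emph{registers} its name with one node of $C$, either itself or a neighbor.

We do store $E''$ in $C$. Every good $v$ sends the list of its light neighbors to all of $\Gamma[v]$. If a vertex $w$ finds a neighbor $u$ on some of the lists from $C$, it reports the edge $uw$ to exactly one of their senders. This takes $O(T)$ rounds and stores every edge of $E''$ once or twice. Each edge stored at $v$ joins one of its at most $100T$ light neighbors to a vertex of $\Gamma[v]$.

\paragraph{Choosing the last vertex.}
We write $w\to u$ if $w$ and $u$ are adjacent and one of the following holds:
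\begin{itemize}
\item $u\in H$;
\item $w\notin H$, and either $u\in C$ or $\deg(u)\ge\deg(w)$.
\end{itemize}

\begin{claim}\label{cl:out}
For each $w$, at most $3Rd$ vertices $u\in C^+$ satisfy $w\to u$, and $O(Qd)$ vertices do so in total.
\end{claim}

\begin{proof}
There are at most $2Rd$ hubs, and a non-hub has at most $Rd$ neighbors in $C$. If $w$ has $\ell$ neighbors of degree at least $\deg(w)\ge\ell$, then $\ell^2\le2M\le2Q^2Td\le2Q^2d^2$.
\end{proof}

For positions $i<j$, call a pair $(u,w)$ \emph{admissible for $(i,j)$} if all of the following hold:
\begin{itemize}
\item if $i\le2$, then $u\in C^+$ and $uw\in F$;
\item if $j=2$, then $w\in C^+$;
\item if $i\ge3$, then $uw$ is accessible;
\item if $j=p$, then $w\to u$.
\end{itemize}

\begin{lemma}\label{lem:order}
Every $p$-clique $X$ that contains an edge assigned to $C$ has an ordering $(u_1,\dots,u_p)$ in which $(u_i,u_j)$ is admissible for $(i,j)$ whenever $i<j$.
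\end{lemma}

\begin{proof}
Let $v_1v_2$ be the assigned edge. One endpoint is good, so all edges of $X$ are accessible.

Suppose first that $X\setminus\{v_1,v_2\}$ contains a non-hub. Let $u_p$ be such a vertex of least degree, let $u_1=v_1$ and $u_2=v_2$, and order the rest arbitrarily. All edges at $u_1$ and $u_2$ are in $F$. Every vertex $u\ne u_p$ of $X$ is in $C$, or is a hub, or has degree at least $\deg(u_p)$. Hence $u_p\to u$.

Otherwise $X\subseteq C^+$ and all edges of $X$ are in $F$. Let $u_p$ be a non-hub of $X$ if there is one, and any vertex of $X$ if not. Order the rest arbitrarily. If $u_p$ is a non-hub, every other vertex $u$ is in $C\cup H$. If $u_p$ is a hub, every other vertex $u$ is in $H$. In both cases $u_p\to u$.
\end{proof}

\subsection{Loading Edges on Demand}\label{sec:load}

The next lemma must hold for exponentially many states at once. We therefore prove it from events about individual parts, cells, columns and batches, of which there are only polynomially many.

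\begin{lemma}\label{lem:load}
W.h.p.\ over the labels, the following can be done deterministically for every state $x$ known to the nodes of $C$. In each case all workers are served simultaneously.
\begin{enumerate}
\item[(a)] In $\tO(T)$ rounds, each worker learns the admissible pairs in $V_1\times V_2$.
\item[(b)] Given $(i,c)\in J$, let $Z$ denote the cell of $V_i$ in column $c$. In $\tO(Q)$ rounds, each worker learns the admissible pairs between $Z$ and $V_j$, for all $j<p$ with $j\ne i$.
\item[(c)] Given a batch $b$, let $Z=V_p$. In $\tO(1)$ rounds, each worker learns the admissible pairs between $Z$ and $V_j$, for all $j<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first count the pairs $(u,w)\in U\times W$ that a worker may receive, where $U$ and $W$ belong to different positions and are thus independent. A vertex falls into a given part, cell or batch with probability $1/R$, $1/T$ or $1/(QT)$, respectively. Lemma~\ref{lem:sample}, Claim~\ref{cl:out} and~\eqref{eq:chain} give the following table w.h.p., up to polylogarithmic factors.
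\begin{center}
\begin{tabular}{|l|l|c|c|c|c|}\hline
$U\times W$ & pairs counted & $\mu$ & $\Delta_1$ & $\Delta_2$ & bound\\ \hline\hline
part $\times$ part & $uw\in F$, $u,w\in C^+$ & $R^2Td$ & $R^2T$ & $R^2T$ & $Td$\\
part $\times$ cell & $uw\in F$, $u\in C^+$ & $R^2Td$ & $N$ & $R^2T$ & $Qd$\\
cell $\times$ cell & $uw\in E$ & $Nd$ & $N$ & $N$ & $Q^2d/T$\\
part $\times$ batch & $uw\in F$, $u\in C^+$, $w\to u$ & $R^2Td$ & $N$ & $Rd$ & $d$\\
cell $\times$ batch & $w\to u$ & $Nd$ & $N$ & $Qd$ & $Qd/T$\\ \hline
\end{tabular}
\end{center}
For example, the last row is $Qd/T+Q+Qd/T+1=O(Qd/T)$.

Part (a) follows from the first row by multicasting the stored edges of $F$. Put $L=Q$ in (b) and $L=1$ in (c). For $j\in I$, the set $V_j$ is a union of $T/Q$ cells. So for every $x$, the last four rows count $\tO(Ld)$ pairs between $Z$ and the sets $V_j$ of any one worker. It remains to bring these pairs into $C$ and deliver them.

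\medskip\noindent\textbf{Edges of $F$.} These are already in $C$, with $O(\deg(v))$ of them at each node $v$.

\medskip\noindent\textbf{Edges of $E''$.} A good node $v$ selects its stored edges with an endpoint in column $c$ of position $i$ (in (b)), or in batch $b$ (in (c)). A vertex falls there with probability at most $L/T$. By a Chernoff bound, this happens for $\tO(L)$ light neighbors of $v$, each of which is in at most $\deg(v)+1$ of these edges. It also happens for $\tO(1+L\deg(v)/T)$ vertices of $\Gamma[v]$, each of which is joined to at most $100T$ light neighbors of $v$. Since $\deg(v)=\Omega(T)$, the node selects $\tO(L\deg(v))$ edges.

\medskip\noindent\textbf{Edges of $E'$.} Such an edge is supplied by its endpoint in $V_j$, not by its endpoint in $Z$. A non-light vertex $u$ selects each of its edges $uw$ such that, for some worker and some $j\in I$ (with $j\ne i$ in (b)), we have $u\in V_j$ and $w\in Z$. To do so it needs $b$, or else $i$, $c$, $x_{i,c}$ and its own colors. A neighbor in $C$ provides these in $O(1)$ rounds. If $u\in C$, it keeps the selected edges. Otherwise it spreads them evenly over its links to $C$. We show that $\tO(L)$ rounds suffice for this.

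In (c), $u$ has $\tO(1+\deg(u)/(QT))$ neighbors in batch $b$. This is $\tO(\deg_C(u))$ by~\eqref{eq:links}.

In (b), for each $j$ exactly $T/Q$ vectors $\sigma\in\Sigma$ have $\sigma_j=\chi_j^x(u)$, and each determines one cell $Z$. If $\deg(u)\ge T$, then $u$ has $\tO(\deg(u)/T)$ neighbors in every cell, so it selects $\tO(\deg(u)/Q)$ edges. If $\deg(u)<T$, it has only $\tO(Q)$ neighbors in all of column $c$. In both cases~\eqref{eq:links} bounds the number by $\tO(Q\deg_C(u))$.

\medskip\noindent\textbf{Delivery.} Each $v\in C$ now holds $\tO(L\deg(v))$ edges, and each edge is held $O(1)$ times. From the description of an edge, the state $x$ and the list $H$, any node of $C$ can decide for which workers it forms a pair counted in the table. One multicast delivers these pairs in $\tO(L)$ rounds. Here edges of $F$ are used for $j\le2$ and the selected edges for $j\in I$.

A non-light vertex $u$ may have sent an edge $uw$ with $w$ light, since it need not know the status of $w$. To remove these, we also multicast to each worker the registered names in its set $Z$. W.h.p.\ a cell has $\tO(Q^2)$ vertices and a batch has $\tO(Q)$, so this is $\tO(Ld)$ names in both cases. Of the edges $uw$ supplied by non-light vertices $u$, the worker keeps those with $w$ registered, which are the ones in $E'$. Together with the pairs from $F$ and $E''$, it now has exactly the admissible pairs.
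\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Section~\ref{sec:reduce}, it suffices to solve the core task w.h.p.\ in $\tO(T)$ rounds. The preparations of Section~\ref{sec:prepare} take $\tO(T)$ rounds. They are classical, and their results are only read afterwards. Assume that the labels satisfy Lemma~\ref{lem:load}, and take node $1$ of $C$ as the leader.

The data $D_v(x)$ of a node $v\in C$ consists of $x$ and, for each worker at $v$, the sorted lists of admissible pairs in $V_i\times V_j$ for $i<j<p$. This depends on $x$ alone, and not on the order in which pairs were loaded. Nodes outside $C$ have no data.

\textsf{Setup} broadcasts $x$ in the cluster, runs Lemma~\ref{lem:load}(a), and runs Lemma~\ref{lem:load}(b) for each of the $O(T/Q)$ elements of $J$. This takes $\tO(T)$ rounds.

\textsf{Update} broadcasts the changed coordinate $(i,c)$ and its new value. Each worker drops the pairs whose vertex in position $i$ lies in column $c$, and loads the new ones by Lemma~\ref{lem:load}(b). This takes $\tO(Q)$ rounds.

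\textsf{Test} broadcasts $b$ and runs Lemma~\ref{lem:load}(c). We let $f(x,b)=1$ if some worker then sees a $K_p$ among its pairs. The leader learns this bit through the BFS tree, for a total of $\tO(1)$ rounds.

All admissible pairs are edges, so no state is marked if $G$ is $K_p$-free. If some $K_p$ contains an assigned edge, then by Lemma~\ref{lem:order} and Claim~\ref{cl:cover} at least a $Q/T$ fraction of the states is marked. Lemma~\ref{lem:walk} and~\eqref{eq:cost} solve the core task in $\tO(T)$ rounds. A union bound over the cores and the $O(\log n)$ phases completes the proof.
\end{proof}

\section{Lower Bounds for Quantum Clique Detection}\label{sec:lb}

\subsection{Optimality Among Oblivious Algorithms}

A basis state of an \emph{oblivious algorithm} consists of a common workspace and, for each node $v$, a set $S_v$ of vertex pairs. These are the pairs whose adjacency bits $v$ holds, and initially there are none. A \emph{round} is an input-independent permutation of basis states that adds or removes at most $P=\tO(n)$ pairs in each $S_v$. Between rounds, the algorithm may apply any number of two kinds of free operations:
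\begin{itemize}
\item input-independent unitaries on the workspace, controlled by the sets $S_v$;
\item tests, which flip a workspace bit if some $S_v$ contains all pairs of a $p$-clique of $G$.
\end{itemize}
The answer is obtained by a final measurement. This definition excludes algorithms that compress the input, or combine it algebraically, or use it to choose what to read. The proof below is a hybrid argument~\cite{BBBV}, in the spirit of the bounds for non-adaptive learning graphs in~\cite{BR,JMW}.

\begin{proof}[Proof of Theorem~\ref{th:lb}(a)]
Consider an algorithm with $r$ rounds $M_1,\dots,M_r$. Let $\psi_t$ be its state on the empty graph after round $t$ and the free operations that follow it. Let $\psi_t^X$ be its state on the graph whose only edges form a clique on the $p$-set $X$. Let $\Pi$ project onto the basis states in which some $S_v$ contains all pairs of $X$, and let $\bar\Pi$ be the complementary projector. Put
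\[
\eta_t(X)=\|(\Pi M_t-M_t\Pi)\psi_{t-1}\|.
\]
The free operations commute with $\Pi$, and they are the same for both inputs on the range of $\bar\Pi$. Hence
\[
\|\psi_t^X-\bar\Pi\psi_t\|=\|M_t\psi^X_{t-1}-\bar\Pi M_t\psi_{t-1}\|\le\|\psi_{t-1}^X-\bar\Pi\psi_{t-1}\|+\eta_t(X).
\]
The same holds with $\psi$ in place of $\psi^X$. Both distances start at zero, so $\|\psi_r^X-\psi_r\|\le2\sum_t\eta_t(X)$. The left side must be $\Omega(1)$ for every $X$.

Since $M_t$ is a permutation, $\eta_t(X)^2$ is the weight in $\psi_{t-1}$ of the basis states that $M_t$ moves into or out of the range of $\Pi$. Fix a basis state. If it is moved in this way for $X$, then for some $v$ the set $X$ contains one of the $P$ changed pairs of $S_v$. Its other $p-2$ vertices form a clique in the old or the new $S_v$, which has at most $Pr$ pairs.

A graph with $m$ edges and adjacency matrix $A$ has at most $\operatorname{tr}A^\ell\le(2m)^{\ell/2}$ cliques of size $\ell\ge2$. Therefore $\sum_X\eta_t(X)^2\le nP(2Pr)^{(p-2)/2}$. Averaging over $X$ and using Cauchy--Schwarz gives
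\[
r^2\cdot nP(2Pr)^{(p-2)/2}=\Omega(n^p).
\]
With $P=\tO(n)$, this is $r^{(p+2)/2}=\tilde\Omega(n^{(p-2)/2})$.
\end{proof}

\subsection{A Lower Bound for All Algorithms}

Braverman, Garg, Ko, Mao and Touchette~\cite{BGKMT} proved that a bounded-error quantum protocol with $r\ge2$ messages for disjointness of two subsets of $[k]$ must exchange $\Omega(k/(r\log^8r))$ qubits. We apply this to an explicit version of the construction of Czumaj and Konrad~\cite{CK}.

\begin{proof}[Proof of Theorem~\ref{th:lb}(b)]
Let $s$ be the largest integer with $4s^2+p\le n$. Alice and Bob have sets $X,Y\subseteq[s]^4$. For $i,j,k,l\in[s]$, Alice holds vertices $a_{ij}$ and $a'_{kl}$, and Bob holds vertices $b_{ik}$ and $b'_{jl}$. For all $i,j,k,l$, join both $a_{ij}$ and $a'_{kl}$ to both $b_{ik}$ and $b'_{jl}$. This makes $4s^3$ distinct edges.

Alice adds the edge $a_{ij}a'_{kl}$ if $(i,j,k,l)\in X$. Bob adds $b_{ik}b'_{jl}$ if $(i,j,k,l)\in Y$. A $K_4$ must use one vertex of each of the four kinds, and the fixed edges force their indices to agree. So a $K_4$ exists if and only if $X\cap Y\ne\emptyset$.

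Alice also holds the remaining vertices. She joins $p-4$ of them to every other vertex, and the rest to all the $a_{ij}$. The graph is connected, has $O(s^3)$ edges between the players, and contains a $K_p$ if and only if $X\cap Y\ne\emptyset$.

The players can simulate an $r$-round algorithm with $O(r)$ messages and $O(rs^3\log n)$ qubits. Hence $rs^3=\tilde\Omega(s^4/r)$, and $r=\tilde\Omega(\sqrt s)=\tilde\Omega(n^{1/4})$.
\end{proof}

\section{Circuit-Complexity Barriers at $n^{1/2}$ and $n^{1/4}$}\label{sec:barrier}

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
We use the reduction of Section~\ref{sec:reduce} with $\tau=\lceil N^{1/4}\rceil$ and $\lambda=\lceil\sqrt N\rceil$. A non-light vertex $u\notin C$ now has $\deg(u)\le\lambda\deg_C(u)$, and a good vertex has $O(\lambda)$ light neighbors.

\paragraph{Simulating the circuit.}
Suppose that each $v\in C$ holds at most $L\deg(v)$ edges, where $L=\tO(\sqrt n)$. Pad the lists by repetition to total length $s=L\vol(C)$. Then $n^{\Omega(1)}\le s\le\tO(n^{5/2})$, so vertex names have $O(\log s)$ bits. The nodes find their input positions by prefix sums on the BFS tree.

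Spread the gates evenly over the hosts of Lemma~\ref{lem:multi}. A host $v$ gets $\tO(Ls^\alpha\deg(v))$ gates, so each layer of the circuit is evaluated by one multicast in $\tO(Ls^\alpha)$ rounds. The core thus decides whether its edges contain a $K_p$ in $\tO(Ls^{2\alpha})=\tO(Ln^{5\alpha})$ rounds, deterministically.

\paragraph{The classical bound.}
In $O(\lambda)$ rounds, every non-light vertex sends all its edges into $C$, and every good $v$ learns the edges between its light neighbors and $\Gamma[v]$. The core now holds every edge of every clique that contains a good vertex. The simulation with $L=O(\lambda)$ solves the core task.

\paragraph{The quantum bound for $K_4$.}
Place each vertex in one of $\lambda$ random batches. For a batch $b$, the core gathers:
\begin{itemize}
\item all edges incident to $C$;
\item from each non-light $u\notin C$, its edges to batch $b$;
\item at each good $v$, the edges between $\Gamma[v]$ and the light neighbors of $v$ in batch $b$.
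\end{itemize}
W.h.p., for every $b$, each such $u$ sends $\tO(1+\deg(u)/\lambda)=\tO(\deg_C(u))$ edges, and each good $v$ has $\tO(1)$ light neighbors in the batch. Gathering therefore takes $\tO(1)$ rounds, and the simulation applies with $L=\tO(1)$.

A $K_4$ that contains an assigned edge has at most one edge $uw$ not incident to $C$. If $u$ is non-light, this edge is gathered for the batch of $w$. If $u$ is light, it is gathered for the batch of $u$. Distributed Grover search~\cite{LM18} over the batches solves the core task with $\tO(\sqrt\lambda)=\tO(n^{1/4})$ simulations.
\end{proof}

\end{document}
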